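# Neighborhoods are nuisance parameters: the asymptotic minimax theorem for infinitesimal robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieder showed that treating a shrinking neighborhood as a nuisance parameter solves one-sided testing problems between convex sets of tangents. We extend this principle to arbitrary decision problems, uniformly over full Hellinger, total variation and contamination neighborhoods. This gives the minimax mean square error over all estimators, a problem he left open. For gross errors, the classical optimally robust estimators are not minimax whenever the score is unbounded or has an atomless law. For a $k$-dimensional normal mean and radius $r/\sqrt n$, the minimax risk is $k+\Theta(r^2\log(e+k/r^2))$, whereas every asymptotically linear estimator has risk at least $k+kr^2$. Under contamination we find the sharp constants as $r^2/k\to0$ and as $r^2/k\to\infty$.

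## 1. Setting and known results

Let $P$ be a probability with $L_2(P)$ separable. The symbols $E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $P$, and $\mathbb E$ is expectation over the data. Put $H=\{f\in L_2(P):Ef=0\}$. A sequence of probabilities $P_n$ *has tangent* $h\in H$ if
$$\sqrt n\,(\sqrt{dP_n}-\sqrt{dP})\to\tfrac12h\sqrt{dP}$$
in mean square.

As in [R], let $2d_h^2(Q,P')=\int(\sqrt{dQ}-\sqrt{dP'})^2$ and $2d_v(Q,P')=\int|dQ-dP'|$. Write $U_h(P';\varepsilon)$ and $U_v(P';\varepsilon)$ for the closed balls in these metrics. The contamination neighborhood $U_c(P';\varepsilon)$ consists of all $(1-\varepsilon)P'+\varepsilon Q'$ with $Q'$ an arbitrary probability. The tangent balls are
$$G_h=\{g\in H:Eg^2\le8\},\quad G_v=\{g\in H:E|g|\le2\},\quad G_c=\{g\in H:g\ge-1\}.$$
Note that $G_c\subset G_v$. Put $\kappa=1$ for $*=c$ and $\kappa=2$ for $*=v$.

For estimation, let $(P_\theta)$ be a $k$-parameter model, differentiable in quadratic mean at $\theta_0$. Let $P=P_{\theta_0}$, with score $\Lambda$ and information $\mathcal I=E\Lambda\Lambda'>0$. The local minimax risk over **all** estimator sequences is
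$$M=\inf_{(S_n)}\lim_{b\to\infty}\lim_{C\to\infty}\limsup_{n\to\infty}\ \sup_{|t|\le C}\ \sup_{Q}\ \mathbb E_{Q^n}\big[b\wedge|\sqrt n(S_n-\theta_0)-t|^2\big],\tag{1}$$
where $Q$ ranges over $U_*(P_{\theta_0+t/\sqrt n};r/\sqrt n)$. This is the risk (5.1) of [R], with the error centered at the true parameter.

An *asymptotically linear* estimator satisfies
$$\sqrt n(S_n-\theta_0)=a+n^{-1/2}\sum_i\psi(x_i)+o_{P^n}(1),\qquad \psi\in\Psi:=\{\psi\in H^k:E\psi\Lambda'=I_k\}.$$
Its risk is at least
$$L=\inf_{\psi\in\Psi,\ a\in\mathbb R^k}\Big\{E|\psi|^2+\sup_{g\in rG_*}|E\psi g+a|^2\Big\}.\tag{2}$$
The classical optimally robust estimators, such as those of Huber and Hampel–Krasker, solve (2) with $a=0$. Allowing an offset $a$ only strengthens the comparisons below.

**Known results on testing.** The main general theorem of [R], Theorem 8.1, treats two disjoint closed convex sets of tangents whose difference set is closed. The minimum norm element of that difference gives the maximin test. On full gross-error neighborhoods, optimality is obtained from least favorable pairs [HS, R78, Wa]. No optimal multisided test is available in [R, §7].

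**Known results on estimation.** Remark 4.1 of [R] asks for an asymptotic minimax theorem with full tangent balls. Remark 5.1 states that the mean square theory has not been extended to arbitrary estimators. The one exception noted there concerns one-sided confidence probabilities with $k=1$ [R81]. Later mean square optimality results [KRR, GG] still optimize over influence curves.

There are related results for other problems. Beran [Be] treats Hellinger balls, and Andrews, Li and Shang [ALS] treat a Kullback–Leibler penalized criterion. Li [Li] compares linear and Bayes estimators under a prior on square integrable contaminations. Within Gaussian experiments, Donoho [Do] shows that affine estimators of a scalar linear functional over a convex set are within a factor $1.25$ of minimax. Armstrong, Kline and Sun [AKS] find the minimax rule for one bounded scalar bias.

**Known results on the normal mean.** He and Simpson [HeS] showed that the contamination bias of locally linear estimators must grow with the dimension. Chen, Gao and Ren [CGR] found the minimax rate $k/n+\varepsilon^2$, which is $k+r^2$ in our scaling. A rate up to constants does not determine the price of robustness $M-k$ when $r^2\ll k$. Dalalyan and Minasyan [DM] obtain full efficiency when $\varepsilon$ vanishes fast enough. In the bias-dominated regime, the estimator of [DK+] has error within a factor $\sqrt2$ of optimal.

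## 2. New results

Let $W$ be the isonormal Gaussian process on $H$. Let $\mathcal N_h$ be the law of
$$X(f)=W(f)+\langle h,f\rangle,\qquad f\in H,$$
realized through its coordinates in an orthonormal basis. We put $X(f)=X(f-Ef)$ for uncentered $f$ and apply $X$ coordinatewise to vectors, and likewise for $W$. Recall that
$$d\mathcal N_h/d\mathcal N_0=e^{X(h)-\|h\|^2/2},\qquad d_v(\mathcal N_h,\mathcal N_{h'})\le\tfrac12\|h-h'\|.$$

**Theorem 1 (transfer theorem).**

(a) There are Markov kernels $K_n$ from the sample to the Gaussian sample space, depending only on $P$, with the following property. For every $*\in\{h,v,c\}$, every $r\ge0$ and every $(P_n)$ with tangent $h$,
$$\sup_{Q\in U_*(P_n;r/\sqrt n)}\ \inf_{g\in rG_*}d_v(K_nQ^n,\mathcal N_{h+g})\to0 .$$

(b) Let $\delta_n$ be randomized procedures with values in a compact metric space. There are a subsequence and a randomized procedure $\delta$ based on $X$ such that, along the subsequence,
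$$\liminf_n\sup_{Q\in U_*(P_n;r/\sqrt n)}\mathbb E_{Q^n}\ell(\delta_n)\ \ge\ \sup_{g\in rG_*}\mathbb E_{h+g}\ell(\delta)$$
for all $*$, $r$, $(P_n)$ and $h$ as in (a), and all continuous $\ell$.

So the attainable worst-case risks are exactly those of the Gaussian experiment with nuisance parameter $g\in rG_*$. Part (b) is a standard Le Cam argument. Part (a) is the new direction. Full neighborhoods contain sequences that have no tangent and are not contiguous to $P^n$, and (a) shows that these cost nothing extra.

For testing, let $T_0,T_1\subset H$ be any nonempty sets, with a sequence $P_{n,h}$ of tangent $h$ for each of their elements. Given $r_0,r_1\ge0$, define the size and the power of a test sequence $(\varphi_n)$ as
$$\sup_{h\in T_0}\limsup_n\sup_{Q\in U_*(P_{n,h};r_0/\sqrt n)}\mathbb E_{Q^n}\varphi_n,\qquad \inf_{h\in T_1}\liminf_n\inf_{Q\in U_*(P_{n,h};r_1/\sqrt n)}\mathbb E_{Q^n}\varphi_n .$$
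Put $C_i=T_i+r_iG_*$. Let $u_\alpha$ be the upper $\alpha$ point of the standard normal distribution function $\Phi$.

**Corollary 2 (tests).** The largest power at size at most $\alpha\in(0,1)$ is attained. It equals the maximin power for $\{\mathcal N_f:f\in C_0\}$ against $\{\mathcal N_f:f\in C_1\}$. If $T_0$ and $T_1$ are convex, it equals $\Phi(\|q\|-u_\alpha)$, where $q$ is the minimum norm element of the closure of $C_1-C_0$.

Theorem 8.1 of [R] is the convex, closed case with $r_0=r_1=0$. The corollary also covers multisided hypotheses in any dimension. It covers nuisance parameters too, as asked in [R, Remark 8.10]: take $T_0$ to be the nuisance tangent space and $T_1=\tau\Lambda+T_0$.

For estimation, let $X^\perp$ be the restriction of $X$ to the orthogonal complement of the coordinates of $\Lambda$. Put
$$\psi_0=\mathcal I^{-1}\Lambda,\qquad \beta(g)=E\psi_0g,\qquad R=\inf_{\hat\beta}\sup_{g\in rG_*}\mathbb E_g|\hat\beta(X^\perp)-\beta(g)|^2 .$$

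**Theorem 3 (minimax risk over all estimators).** For every $*\in\{h,v,c\}$, $k\ge1$ and $r\ge0$,
$$M=\inf_\delta\sup_{t\in\mathbb R^k,\ g\in rG_*}\mathbb E_{t'\Lambda+g}|\delta(X)-t|^2=\operatorname{tr}\mathcal I^{-1}+R.\tag{3}$$
A nonrandomized estimator sequence attains $M$. For Hellinger balls, $M=L=\operatorname{tr}\mathcal I^{-1}+8r^2\lambda_{\max}(\mathcal I^{-1})$.

For gross errors, the classical bound does not extend to arbitrary estimators.

**Theorem 4 (linear estimators are not minimax).** Let $*\in\{v,c\}$ and $r>0$.

(a) If $\Lambda$ is unbounded, or if its law has no atoms, then $M<L$.

(b) For $k=1$, $M=L$ holds if and only if $\Lambda$ takes almost surely only one positive value, one negative value, and possibly the value $0$.

The gap can be as large as a factor of order $k$.

**Theorem 5 (the price of robustness for a normal mean).** Let $P_\theta=N(\theta,I_k)$, $*\in\{v,c\}$ and $r>0$. Then $L\ge k+kr^2$, whereas the following hold.

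(a) For absolute constants $c_1,c_2>0$ and all $k,r$,
$$c_1r^2\log(e+k/r^2)\le M-k\le c_2r^2\log(e+k/r^2).$$

(b) As $r^2/k\to0$, uniformly in $k$,
$$M-k=(2\kappa^2+o(1))\,r^2\log(k/r^2).$$

(c) For contamination, as $r^2/k\to\infty$, uniformly in $k$,
$$M-k=(\pi/2+o(1))\,r^2 .$$

Thus full efficiency, $M/k\to1$, is possible exactly when $r^2=o(k)$. Asymptotically linear estimators need $r\to0$. At $r^2=k$ we have $M\asymp k$ but $L>k^2$.

The constant in (c) is that of the one-dimensional median, in every dimension. In contrast, under only a covariance bound, higher dimensions force the loss of Jung's constant [GHP].

**Scope.** Throughout, $n\to\infty$ first. As in [R], procedures may depend on $\theta_0$ and $r$. I make no computational claims. The constants for $r^2\asymp k$, and the analogue of (c) for total variation, are not determined here.

## 3. Proofs of Theorem 1 and Corollary 2

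By separability, there are finite partitions $\pi_m$ into cells of positive probability whose conditional expectations satisfy $E_mf\to f$ for every $f\in L_2(P)$. Take $\pi_1$ trivial and put $H_m=E_mH$.

### Proof of Theorem 1(a)

*The kernels.* For a probability $Q$, let $\mu_{n,m}(Q)\in H_m$ take the value $\sqrt n\,(Q(A)/P(A)-1)$ on the cell $A\in\pi_m$. Let $Z_{n,m}$ be $\mu_{n,m}$ of the empirical measure. For a step function $f\in H_m$,
$$\langle Z_{n,m}-\mu_{n,m}(Q),f\rangle=n^{-1/2}\sum_i\Big(f(x_i)-\int f\,dQ\Big).$$
Fix $m$ and suppose $d_v(Q_n,P)\to0$. By the Lindeberg theorem, $Z_{n,m}-\mu_{n,m}(Q_n)$ converges in law under $Q_n^n$ to a standard normal vector in $H_m$.

Choose $\sigma_m>0$ so that $N(0,(1+\sigma_m^2)I)$ and $N(0,I)$ on $H_m$ are within $1/m$ in $d_v$. The kernel $K_{n,m}$ outputs $Z_{n,m}+\sigma_m\zeta$ on $H_m$, where $\zeta$ is an independent standard normal vector. On the orthogonal complement of $H_m$ it outputs independent isonormal noise.

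Gaussian smoothing turns weak convergence into pointwise convergence of densities. By Scheffé's lemma this is convergence in total variation. Therefore
$$\limsup_n\ \sup_{d_v(Q,P)\le n^{-1/4}}d_v\big(K_{n,m}Q^n,\mathcal N_{\mu_{n,m}(Q)}\big)\le1/m .$$
Let $m_n\to\infty$ so slowly that this supremum, at $m=m_n$, tends to $0$, and every cell of $\pi_{m_n}$ has probability at least $n^{-1/4}$. Put $K_n=K_{n,m_n}$ and $\mu_n=\mu_{n,m_n}$.

Now take any $Q_n\in U_*(P_n;r/\sqrt n)$. Both $P_n$ and $Q_n$ are within $O(n^{-1/2})$ of $P$ in $d_v$. It remains to show that the distance from $\mu_n(Q_n)$ to $h+rG_*$ tends to $0$.

*The centers.* Let $p_n,p$ be densities of $P_n,P$ for a common dominating measure. Put $e_n=\sqrt{p_n}-\sqrt p$, and $h_n=2\sqrt n\,e_n/\sqrt p$ on $\{p>0\}$. Then $\|h_n-h\|\to0$, $\int e_n^2=O(1/n)$, and
$$P_n(A)-P(A)=n^{-1/2}E[h_n1_A]+\int_Ae_n^2 .$$
So $\mu_n(P_n)=E_{m_n}h_n+O(n^{-1/4})$ in supremum norm. Hence $\mu_n(P_n)\to h$ in $H$.

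*Contamination.* If $Q_n=(1-r/\sqrt n)P_n+(r/\sqrt n)Q_n'$, then
$$\mu_n(Q_n)=(1-r/\sqrt n)\,\mu_n(P_n)+g_n,$$
where $g_n=r(Q_n'(A)/P(A)-1)$ on the cell $A$. This $g_n$ lies in $rG_c$.

*Total variation.* The function $g_n=\mu_n(Q_n)-\mu_n(P_n)$ satisfies
$$E|g_n|=\sqrt n\sum_A|Q_n(A)-P_n(A)|\le2r.$$

*Hellinger.* The ratios $P_n(A)/P(A)$ and $Q_n(A)/P(A)$ are $1+O(n^{-1/4})$ uniformly over the cells. So $g_n=\mu_n(Q_n)-\mu_n(P_n)$ satisfies
$$\|g_n\|^2=(4+o(1))\,n\sum_A\big(\sqrt{Q_n(A)}-\sqrt{P_n(A)}\big)^2\le8r^2+o(1).$$

In each case the required distance tends to $0$. ∎

### Proof of Theorem 1(b)

Let $(f_j)$ be the orthonormal basis of $H$, and put $\Delta_n=(n^{-1/2}\sum_if_j(x_i))_j$. Under $P^n$, the pairs $(\delta_n,\Delta_n)$ are tight. Along a subsequence they converge in law to some $(\delta,X)$ with $X\sim\mathcal N_0$. The conditional law of $\delta$ given $X$ defines a randomized procedure.

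If $Q_n$ has tangent $f$, then
$$\log\frac{dQ_n^n}{dP^n}=n^{-1/2}\sum_if(x_i)-\tfrac12\|f\|^2+o_{P^n}(1).$$
Approximating $f$ by finite basis expansions shows that this converges, jointly with $\delta_n$, to $X(f)-\|f\|^2/2$. Le Cam's third lemma gives $\mathbb E_{Q_n^n}\ell(\delta_n)\to\mathbb E_f\ell(\delta)$. For the expansion and the lemma, see [VW, §3.10]. Taking $Q_n=P_n$ settles the case $r=0$.

For $r>0$, let $g\in r'G_*$ be a step function on some $\pi_m$, with $r'<r$. By Jensen's inequality $E_mG_*\subset G_*$, so such $g$ are dense in $rG_*$. For large $n$ define
$$g_n=g-\int g\,dP_n,\qquad dQ_n=(1+g_n/\sqrt n)\,dP_n.$$
Since $g_n\to g$ uniformly, a Taylor expansion of the square root shows that $Q_n$ has tangent $h+g$. Also $Q_n\in U_*(P_n;r/\sqrt n)$ for large $n$:

- for $*=c$, because eventually $g_n\ge-r$;
- for $*=v$, because $2\sqrt n\,d_v(Q_n,P_n)\to E|g|<2r$;
- for $*=h$, because $8n\,d_h^2(Q_n,P_n)\to Eg^2<8r^2$.

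So the liminf in (b) is at least $\mathbb E_{h+g}\ell(\delta)$. This quantity is continuous in $g$, and density finishes the proof. ∎

### Proof of Corollary 2

Apply Theorem 1(b) with actions $a\in\{0,1\}$ and $\ell(a)=\pm a$. It shows that no test sequence exceeds the Gaussian maximin power. A Gaussian maximin test exists, because tests form a weak\* compact subset of $L_\infty(\mathcal N_0)$ and every $\mathcal N_f\ll\mathcal N_0$. By Theorem 1(a), composing this test with $K_n$ attains the bound.

The convex Gaussian problem is classical [Bu]. The Neyman–Pearson lemma bounds the power by $\Phi(\|f_1-f_0\|-u_\alpha)$ for all $f_i\in C_i$, hence by $\Phi(\|q\|-u_\alpha)$. If $q=0$, the constant test attains this bound.

Otherwise, $\langle q,f_1-f_0\rangle\ge\|q\|^2$ for all $f_i\in C_i$. So $s=\sup_{f\in C_0}\langle q,f\rangle$ is finite, and the test $1\{X(q)>s+u_\alpha\|q\|\}$ attains the bound. If $q=q_1-q_0$ with $q_i\in C_i$, this is the Neyman–Pearson test for that pair, which gives Rieder's saddle point. ∎

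## 4. Proof of Theorem 3

Write $M^G$ for the middle expression in (3).

*Proof that $M^G=\operatorname{tr}\mathcal I^{-1}+R$.* This is the usual invariance reduction; compare [AKS]. Under $\mathcal N_{t'\Lambda+g}$, the vector $Y=X(\psi_0)$ has law $N(s,\mathcal I^{-1})$ with $s=t+\beta(g)$. It is independent of $X^\perp$, whose law does not depend on $t$. The estimators $Y-\hat\beta(X^\perp)$ give the inequality "$\le$".

Conversely, let $\delta$ be a possibly randomized estimator with finite maximal risk. Fix $g$, draw $s\sim N(0,\sigma^2I_k)$, and set $t=s-\beta(g)$. Put
$$\hat s=\mathbb E[s\mid Y],\qquad\hat\beta=\mathbb E[\hat s-\delta\mid X^\perp].$$
The pair $(s,Y)$ is independent of $X^\perp$, and its law does not involve $g$. So $\hat\beta$ is the same function of $X^\perp$ for every $g$. By orthogonality and Jensen's inequality,
$$\begin{aligned}\mathbb E|\delta-t|^2&=\mathbb E|s-\hat s|^2+\mathbb E|\hat s-\delta-\beta(g)|^2\\&\ge\operatorname{tr}(\mathcal I+\sigma^{-2}I_k)^{-1}+\mathbb E_g|\hat\beta-\beta(g)|^2 .\end{aligned}$$
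Take the supremum over $g$ and let $\sigma\to\infty$.

*Proof that $M\ge M^G$.* Apply Theorem 1(b) to $\sqrt n(S_n-\theta_0)$ in the one-point compactification of $\mathbb R^k$, with the losses $b\wedge|\cdot-t|^2$. We obtain a single $\delta$ such that, for all $b,t,g$, the quantity $\mathbb E_{t'\Lambda+g}[b\wedge|\delta-t|^2]$ is at most the risk of $(S_n)$ in (1). Let $b\to\infty$ and use monotone convergence.

*Attainment.* Choose $\delta_j(X)$ with maximal risk at most $M^G+1/j$. Project it onto the ball of radius $j$, which does not increase the loss for $|t|\le j$. Let $T_{n,j}$ be the mean of the projected estimator under $K_n(\cdot\mid x_1,\dots,x_n)$.

If $t_n\to t$, then $P_{\theta_0+t_n/\sqrt n}$ has tangent $t'\Lambda$. By compactness, Theorem 1(a) therefore holds uniformly over $|t|\le j$. The loss is bounded by $4j^2$. By Jensen's inequality, for all large $n$,
$$\sup_{|t|\le j}\sup_Q\mathbb E_{Q^n}|T_{n,j}-t|^2\le M^G+2/j .$$
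Now take $S_n=\theta_0+T_{n,j_n}/\sqrt n$ with $j_n\to\infty$ slowly enough.

*Hellinger balls.* If $g,g'\in rG_*$ differ by a linear combination of the coordinates of $\Lambda$, they give $X^\perp$ the same law. So, for each neighborhood type,
$$R\ge\tfrac14|\beta(g)-\beta(g')|^2.\tag{4}$$
The maximum of $|\beta(g)|^2$ over $rG_h$ is $8r^2\lambda_{\max}(\mathcal I^{-1})$. It is attained at a pair $\pm g$ in the span of $\Lambda$. By (4), $\hat\beta=0$ is minimax, and it corresponds to the linear estimator $X(\psi_0)$. ∎

## 5. Proof of Theorem 4

The expression in braces in (2) is the maximal risk of $X(\psi)+a$ in the Gaussian problem (3). In particular $M\le L$. We use the following fact.

(F) If $f_1,\dots,f_d\in H$ are linearly independent, then $f\mapsto(\langle f,f_i\rangle)_i$ maps the bounded elements of $H$ onto $\mathbb R^d$.

Indeed, the image is a dense linear subspace of $\mathbb R^d$.

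By (F), $\Psi$ contains a bounded function, so $L<\infty$. The objective in (2) is convex, lower semicontinuous and coercive on a closed affine subspace of a Hilbert space. Hence the infimum is attained.

**Lemma 6.** Suppose $\psi\in\Psi$, $\psi\ne\psi_0$, and $X(\psi)+a$ has finite maximal risk. Then some estimator has risk smaller by a fixed positive amount at every $(t,g)$.

*Proof.* Choose $j$ with $\psi_j\ne\psi_{0,j}$. Their difference is orthogonal to $\Lambda$, so $\psi_j$ is not in the span of $\Lambda$. Put $b(g)=\langle\psi_j,g\rangle+a_j$ and $B=\sup_g|b(g)|<\infty$.

By (F), there is a bounded $f\in H$, orthogonal to $\Lambda$, with $\langle f,\psi_j\rangle=B+1$. The number $y=\langle f,g\rangle$ satisfies $|y|\le y_0:=2r\|f\|_\infty$.

Subtract $\varepsilon\exp(X(f)-\|f\|^2/2)$ from the $j$th coordinate of the estimator, where $\varepsilon=e^{-y_0-\|f\|^2}$. Since $\mathbb E[W(\psi_j)e^{W(f)-\|f\|^2/2}]=\langle\psi_j,f\rangle$, the risk changes by
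$$-2\varepsilon e^y\big(B+1+b(g)\big)+\varepsilon^2e^{2y+\|f\|^2}\ \le\ -\varepsilon e^y\ \le\ -\varepsilon e^{-y_0}.\qquad∎$$

By Theorem 3, it follows that $M<L$ unless every minimizer in (2) has $\psi=\psi_0$.

### Proof of Theorem 4(a)

The functions $r(1_A/P(A)-1)$ belong to $rG_*$. If $\Lambda$ is unbounded, they show that $\psi_0$ has infinite maximal bias, and we are done.

It remains to treat the case where $\Lambda$ is bounded, the law $\nu$ of $\psi_0$ is atomless, and some $(\psi_0,a)$ minimizes (2). The idea is that the worst contaminations are then point masses, which $X^\perp$ can partly detect.

*The worst contaminations.* Let $S$ be the compact support of $\nu$, and let $\mathcal P(S)$ be the set of probabilities on $S$. Define the weakly compact set
$$\Gamma=r(\mathcal P(S)-\nu)\ \text{ for }*=c,\qquad \Gamma=r(\mathcal P(S)-\mathcal P(S))\ \text{ for }*=v .$$
For $g\in rG_*$, the image $\gamma$ of the signed measure $g\,dP$ under $\psi_0$ lies in $\Gamma$. The bias of $X(\psi_0)+a$ is $b(\gamma)=a+\int z\,d\gamma(z)$.

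Let $B=\max_\Gamma|b|$, which is positive, and let $\Gamma^*$ be the compact set of maximizers. By strict convexity of $|\cdot|^2$, each maximizer has the form $r(\delta_z-\nu)$ for $*=c$, or $r(\delta_z-\delta_{z'})$ for $*=v$. Here $\delta_z$ is the point mass at $z\in S$. Point masses are weak limits of $\nu$ conditioned on small balls. Hence $L=\operatorname{tr}\mathcal I^{-1}+B^2$.

*Separation.* Let
$$\mathcal F=\Big\{f\in C(S):\int f\,d\nu=0,\ \int zf(z)\,d\nu(z)=0\Big\}.$$
The maps $\gamma\mapsto\int f\,d\gamma$, $f\in\mathcal F$, separate the points of $\Gamma^*$. To see this, suppose $\gamma_1-\gamma_2$ annihilates $\mathcal F$. Then it equals $(w_0+w'z)\,d\nu$ for some constants $w_0,w$, so it is atomless. It is also a finite combination of point masses. Hence it is zero.

By the Stone–Weierstrass theorem, there are $f_1,\dots,f_d\in\mathcal F$ and a polynomial map $p:\mathbb R^d\to\mathbb R^k$ with
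$$|p(y(\gamma))-b(\gamma)|<B\quad\text{on }\Gamma^*,\qquad\text{where } y(\gamma)=\Big(\int f_i\,d\gamma\Big)_{i\le d}.$$
In particular $b(\gamma)'p(y(\gamma))>0$ on $\Gamma^*$.

*The improved estimator.* The vector $V=(X(f_i\circ\psi_0))_i$ is normal with mean $y(\gamma)$ and a fixed covariance. It is independent of $X(\psi_0)$.

Gaussian convolution preserves the top-degree part of a polynomial, so it is a bijection on polynomials. Thus there is a polynomial map $\tilde p$ with $\mathbb E\tilde p(V)=p(y(\gamma))$. The estimator $X(\psi_0)+a-\varepsilon\tilde p(V)$ has risk
$$\operatorname{tr}\mathcal I^{-1}+|b(\gamma)|^2-2\varepsilon\,b(\gamma)'p(y(\gamma))+O(\varepsilon^2),$$
uniformly in $t$ and $\gamma$.

On an open neighborhood of $\Gamma^*$, the product $b'p$ is bounded below by a positive constant. Outside that neighborhood, $|b|^2$ is bounded away from $B^2$, by compactness. So for small $\varepsilon>0$ the maximal risk is less than $L$. ∎

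### Proof of Theorem 4(b)

Let $k=1$, put $m_+=E\Lambda_+=E\Lambda_-$, and write $\operatorname{osc}=\operatorname{ess\,sup}-\operatorname{ess\,inf}$. Minimizing (2) over $a$ leaves the objective
$$E\psi^2+(\kappa r\operatorname{osc}\psi/2)^2 .$$
We have $\mathcal I=E\Lambda_+^2+E\Lambda_-^2\le m_+\operatorname{osc}\Lambda$. That is, $\operatorname{osc}\psi_0\ge1/m_+$, with equality exactly under the condition in (b).

Suppose the inequality is strict. By (a), we may assume that $\Lambda$ is bounded. The function
$$\psi_1=(1\{\Lambda>0\}-P(\Lambda>0))/m_+$$
lies in $\Psi$ and has oscillation $1/m_+$. Along $(1-s)\psi_0+s\psi_1$, the variance increases by $s^2\|\psi_1-\psi_0\|^2$. The oscillation decreases at least linearly in $s$. So $\psi_0$ is not a minimizer, and $M<L$ by Lemma 6.

Suppose equality holds. Then $L\le\mathcal I^{-1}+(\kappa r/(2m_+))^2$. Apply (4) to the pair $r(\Lambda_\pm/m_+-1)$ for $*=c$, or to the pair $\pm r\Lambda/m_+$ for $*=v$. Each pair differs by $\kappa r\Lambda/m_+$. So $R\ge(\kappa r/(2m_+))^2$, and $M=L$. ∎

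## 6. Proof of Theorem 5

By translation we may take $P=N(0,I_k)$ and $\Lambda(x)=x$. Then $\beta(g)=E[xg]$ and $M-k=R$. Put $\lambda=k/r^2$.

For $\psi\in\Psi$ we have $E|\psi|^2\ge k$. The functions $g=r(1_A/P(A)-1)$ give
$$\sup_g|E\psi g+a|^2\ge\operatorname{ess\,sup}|r\psi+a|^2\ge r^2E|\psi|^2 .$$
Hence $L\ge k+kr^2$.

### 6.1 Lower bounds

Apply (4) to $r(\sqrt{2\pi}\,(x_1)_\pm-1)\in rG_c$, where $x_1$ is the first coordinate of $x$. This gives
$$R\ge\pi r^2/2.\tag{5}$$

For large $\lambda$, we hide the contamination in a random direction. Let $u$ be uniform on $\{\pm k^{-1/2}\}^k$. For $s>0$ put $p=\Phi(-s)$ and
$$g_u=\begin{cases}r\,(1\{u'x>s\}/p-1),&*=c,\\ r\,(1\{u'x>s\}-1\{u'x<-s\})/p,&*=v.\end{cases}$$
Then $g_u\in rG_*$ and $\|g_u\|^2\le\kappa r^2/p$. Also $\beta(g_u)=\kappa r\mu u$, where $\mu=E[x_1\mid x_1>s]\ge s$.

Let $X\sim\mathcal N_{g_u}$ given $u$. The mutual information satisfies
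$$I(u;X)\le\mathbb E\,\mathrm{KL}(\mathcal N_{g_u}\|\mathcal N_0)\le\frac{\kappa r^2}{2p}.$$
Independence of the coordinates of $u$, followed by Pinsker's inequality, gives
$$I(u;X)\ge\sum_jI(u_j;X)\ge\frac k2\,\mathbb E\big|\mathbb E[u\mid X]\big|^2 .$$
The Bayes risk for estimating $u$ is $1-\mathbb E|\mathbb E[u\mid X]|^2$. Therefore
$$R\ge\kappa^2r^2s^2\Big(1-\frac{\kappa}{\lambda p}\Big).$$
Take $s^2=(2-\eta)\log\lambda$ with $0<\eta<2$. Then $\lambda p\to\infty$ as $\lambda\to\infty$. Since $\eta$ is arbitrary, this proves the lower bound in (b).

### 6.2 Three lemmas

The first lemma turns a bound on $m$-point sets into an estimator, losing only a factor $\sqrt{m/(m-1)}$ in any dimension. Its proof combines Maurey's sampling argument with the minimax proof of Kirszbraun's theorem. The idea of lifting low-dimensional estimators by a Jung-type theorem appears in [GHP].

**Lemma 7.** Let $m\ge2$ and let $D:\mathbb R^k\to[0,\infty)$ be continuous. Suppose that all $z_1,\dots,z_m\in\mathbb Q^k$, with mean $\bar z$, satisfy
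$$\sum_i|z_i-\bar z|^2\le\sum_iD(z_i)^2.\tag{6}$$
Then some $\hat z$ satisfies $|\hat z-z|^2\le\frac m{m-1}D(z)^2$ for all $z\in\mathbb R^k$.

*Proof.* Let $w$ be a probability on a finite set $S\subset\mathbb Q^k$. Draw $z_1,\dots,z_m$ independently from $w$ and take expectations in (6). This gives
$$\min_{y\in\operatorname{conv}S}\int\Big(|y-z|^2-\frac m{m-1}D(z)^2\Big)\,dw(z)\le0,$$
the minimum being attained at the mean of $w$. The integral is convex in $y$ and linear in $w$. By the minimax theorem, a single $y$ works for all $z\in S$.

So the corresponding compact balls have the finite intersection property. They have a common point over all $z\in\mathbb Q^k$, and by continuity over all $z\in\mathbb R^k$. ∎

We always take $\hat z$ to be the minimum norm point of the intersection. It is a Borel function of $(D(z))_{z\in\mathbb Q^k}$.

**Lemma 8.** Let $\mathcal F\subset L_2(P)$ be countable, with $\|f\|\le\sigma$ for all $f\in\mathcal F$. Suppose its $\varepsilon$-covering numbers are at most $(2+1/\varepsilon)^{Ak}$ for all $\varepsilon>0$, where $A\ge1$. Then, with an absolute constant $C$,
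$$\mathbb E\sup_{f\in\mathcal F}W(f)^2\le CAk\,\sigma^2\log(e+1/\sigma).$$

*Proof.* Dudley's entropy bound gives
$$\mathbb E\sup_f|W(f)|\le C\sqrt{Ak}\int_0^\sigma\sqrt{\log(2+1/\varepsilon)}\,d\varepsilon\le C'\sigma\sqrt{Ak\log(e+1/\sigma)}.$$
The Gaussian Poincaré inequality gives $\operatorname{Var}(\sup_f|W(f)|)\le\sigma^2$. For both facts, see [BLM]. ∎

The third lemma is the Gaussian form of Linhart's inequality between mean width and circumradius [Lin]. The proof follows his cell decomposition.

**Lemma 9.** The smallest ball containing $z_1,\dots,z_m\in\mathbb R^k$ has radius at most $\sqrt{\pi/2}\;E\max_iz_i'x$.

*Proof.* We may assume the radius is positive. Both sides are translation invariant and homogeneous, so take the smallest ball to be the unit ball. Keep only the distinct points on its boundary, which does not increase the right side. Their convex hull contains $0$, so $\max_iz_i'x\ge0$ for every $x$.

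Let $A_i$ be the set where $z_i'x$ is maximal. Then $A_i\subset\{z_i'x\ge0\}$. Also $A_i+sz_i\subset A_i$ for $s\ge0$, because $(z_i-z_j)'z_i\ge0$.

Condition on the component of $x$ orthogonal to $z_i$. The event $A_i$ is then of the form $\{z_i'x\ge s_0\}$ with $s_0\in[0,\infty]$. Therefore
$$E[z_i'x\,1_{A_i}]\ge E[x_1\mid x_1\ge0]\,P(A_i)=\sqrt{2/\pi}\,P(A_i).$$
Sum over $i$. ∎

Below, $C_m$ denotes constants that depend only on $m$.

### 6.3 Upper bounds in (a) and (b)

We use a Hampel–Krasker influence curve in every low-dimensional subspace and combine the results by Lemma 7.

*The influence curves.* Fix $m\ge2$ and $s\ge1$. Put $d=\min(m,k)$, let $Z\sim N(0,I_d)$, and define $\chi(z)=z\min(1,s/|z|)$ on $\mathbb R^d$.

By symmetry, $\mathbb E\chi(Z)=0$ and $\mathbb E\chi(Z)Z'=\omega I_d$. Here $1/C_m\le\omega\le1$, and $\omega\to1$ as $s\to\infty$, uniformly in $d\le m$.

Put $F(z)=z-\chi(z)/\omega$. This function is $C_m$-Lipschitz. The vector $\omega F(Z)$ is the residual of $Z-\chi(Z)$ after linear regression on $Z$. Hence
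$$\mathbb E|F(Z)|^2\le\omega^{-2}\,\mathbb E\big[|Z|^21\{|Z|>s\}\big]\le C_ms^me^{-s^2/2}.\tag{7}$$

*The estimator.* Let $U$ range over a countable dense set of $k\times d$ matrices with orthonormal columns, and write $F_U(x)=F(U'x)$. The coordinates of $F_U$ are centered and orthogonal to all coordinates of $x$. So
$$D(z)=\sup_U|X(F_U)-U'z|$$
depends on the data only through $X^\perp$. Under $\mathcal N_g$,
$$X(F_U)-U'\beta(g)=W(F_U)-\omega^{-1}E[\chi(U'x)g].$$
We have $|E[\chi(U'x)g]|\le\kappa rs$. For $*=v$ this follows from $E|g|\le2r$. For $*=c$, replace $g$ by $g+r$, which is nonnegative with integral $r$. Consequently
$$D(\beta(g))\le\kappa rs/\omega+\Xi,\qquad\Xi=\sup_U|W(F_U)|.$$

The map $U\mapsto F_U$ is $C_m$-Lipschitz from the Frobenius norm to $L_2(P)$. The matrices $U$ lie in a ball of radius $\sqrt m$ in $\mathbb R^{kd}$. So Lemma 8 applies to the coordinates of the $F_U$, with $A=C_m$. Together with (7), it gives
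$$\mathbb E\,\Xi^2\le C_mk\,s^{m+2}e^{-s^2/2}.$$
In particular, $D$ is almost surely finite and $1$-Lipschitz.

To check (6), note that for every $U$,
$$\sum_i|U'(z_i-\bar z)|^2\le\sum_i|U'z_i-X(F_U)|^2\le\sum_iD(z_i)^2 .$$
Let $U$ approach a matrix whose range contains all $z_i-\bar z$. Then (6) follows.

Lemma 7 now supplies an estimator $\hat\beta(X^\perp)$ with $|\hat\beta-\beta(g)|^2\le\frac m{m-1}D(\beta(g))^2$. Thus
$$\sqrt R\le\sqrt{\frac m{m-1}}\Big(\frac{\kappa rs}{\omega}+C_m\sqrt k\,s^{m/2+1}e^{-s^2/4}\Big).\tag{8}$$

*Proof of (b).* Take $s^2=(2+\eta)\log\lambda$ with $\eta>0$. Then $\sqrt k\,e^{-s^2/4}=r\lambda^{-\eta/4}$. So the second term in (8) is $o(r)$ as $\lambda\to\infty$, uniformly in $k$. Hence
$$\limsup_{\lambda\to\infty}\frac R{r^2\log\lambda}\le\frac m{m-1}(2+\eta)\kappa^2 .$$
Let $m\to\infty$ and $\eta\to0$. Together with §6.1, this proves (b).

*Proof of (a).* Part (b) gives (a) for $\lambda\ge\lambda_0$, where $\lambda_0$ is an absolute constant. For $\lambda\le\lambda_0$, use (5), and use (8) with $m=2$ and $s=1$. They give
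$$\pi r^2/2\le R\le C(r^2+k)\le C(1+\lambda_0)r^2.$$
In this range $\log(e+\lambda)$ lies between two absolute constants, so (a) follows.

### 6.4 Upper bound in (c)

Here we estimate $t$ directly in the Gaussian problem (3). Fix $m\ge2$. Let $\mathcal A$ be the countable class of cones
$$\{x:a_j'x\ge0\text{ for }j=1,\dots,m\},\qquad a_j\in\mathbb Q^k.$$
Two half-spaces through the origin with unit normals $a$ and $\tilde a$ differ in probability by at most $|a-\tilde a|/2$. Nets of the unit sphere therefore show that Lemma 8 applies to $\{1_A:A\in\mathcal A\}$, with $\sigma=1$ and constant $C_m$. So $\Xi=\sup_{A\in\mathcal A}|W(1_A)|$ satisfies $\mathbb E\,\Xi^2\le C_mk$.

Define
$$\xi(z)=\sup_{A\in\mathcal A}\big[z'E(x1_A)-X(1_A)-rP(A)\big]_+,\qquad D(z)=\sqrt{\pi/2}\,\big(r+m\,\xi(z)\big).$$
Under $\mathcal N_{t'\Lambda+g}$ with $g\ge-r$, the expression in brackets at $z=t$ equals $-W(1_A)-E[(g+r)1_A]$. Hence $\xi(t)\le\Xi$. In particular, $D$ is almost surely finite and Lipschitz.

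Take $z_1,\dots,z_m\in\mathbb Q^k$. For the distinct points among them, consider the cones
$$A_i=\{x:z_i'x\ge z_j'x\text{ for all }j\}\in\mathcal A.$$
They partition $\mathbb R^k$ up to null sets. So $\sum X(1_{A_i})=X(1)=0$ almost surely, simultaneously for all rational tuples. Summing the defining inequalities for $\xi(z_i)$ gives
$$E\max_iz_i'x\le r+\sum_{i=1}^m\xi(z_i).$$
By Lemma 9, the points lie in a ball of radius $\rho\le m^{-1}\sum_iD(z_i)$. Therefore
$$\frac1m\sum_i|z_i-\bar z|^2\le\rho^2\le\frac1m\sum_iD(z_i)^2,$$
which is (6). Lemma 7 and Theorem 3 yield
$$\sqrt M\le\sqrt{\frac m{m-1}}\,\sqrt{\frac\pi2}\,\big(r+C_m\sqrt k\big).$$
Let $r^2/k\to\infty$ and then $m\to\infty$. Since $R\le M$, this and (5) prove (c). ∎

## References

- [AKS] T. Armstrong, P. Kline, L. Sun. Adapting to misspecification. arXiv:2305.14265.
- [ALS] I. Andrews, R. Li, Y. Shang. Misspecification-averse estimation. arXiv:2604.23176.
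- [Be] R. Beran. Asymptotic lower bounds for risk in robust estimation. *Ann. Statist.* 8 (1980).
- [BLM] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford, 2013.
- [Bu] M. Burnashev. On the minimax detection of an inaccurately known signal in a white Gaussian noise background. *Theory Probab. Appl.* 24 (1979).
- [CGR] M. Chen, C. Gao, Z. Ren. Robust covariance and scatter matrix estimation under Huber's contamination model. *Ann. Statist.* 46 (2018).
- [DK+] I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra, A. Stewart. Robustly learning a Gaussian: getting optimal error, efficiently. arXiv:1704.03866.
- [DM] A. Dalalyan, A. Minasyan. All-in-one robust estimator of the Gaussian mean. arXiv:2002.01432.
- [Do] D. Donoho. Statistical estimation and optimal recovery. *Ann. Statist.* 22 (1994).
- [GG] J. Gillberg, F. Gustafsson. Minimax-optimal robust identification of continuous-time systems. arXiv:2609.23835.
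- [GHP] S. Gupta, S. Hopkins, E. Price. Beyond Catoni: sharper rates for heavy-tailed and robust mean estimation. arXiv:2311.13010.
- [HeS] X. He, D. Simpson. Lower bounds for contamination bias: globally minimax versus locally linear estimation. *Ann. Statist.* 21 (1993).
- [HS] P. Huber, V. Strassen. Minimax tests and the Neyman–Pearson lemma for capacities. *Ann. Statist.* 1 (1973).
- [KRR] M. Kohl, P. Ruckdeschel, H. Rieder. Infinitesimally robust estimation in general smoothly parametrized models. arXiv:0901.3531.
- [Li] L. Li. Robustness from the prior: regression in context from contaminated tables. arXiv:2612.12150.
- [Lin] J. Linhart. Kantenlängensumme, mittlere Breite und Umkugelradius konvexer Körper. *Arch. Math.* 29 (1977).
- [R] H. Rieder. Neighborhoods as nuisance parameters? Robustness vs. semiparametrics. arXiv:1412.1711.
- [R78] H. Rieder. A robust asymptotic testing model. *Ann. Statist.* 6 (1978).
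- [R81] H. Rieder. On local asymptotic minimaxity and admissibility in robust estimation. *Ann. Statist.* 9 (1981).
- [VW] A. van der Vaart, J. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
- [Wa] P. C. C. Wang. Robust asymptotic tests of statistical hypotheses involving nuisance parameters. *Ann. Statist.* 9 (1981).
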